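\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathrm H}}
\def\O{{\cal O}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\N{{\cal N}}
\def\ch{{\mathrm{ch}}}
\def\td{{\mathrm{td}}}
\def\tr{\mathop{\mathrm{tr}}}
\def\db{\overline{\partial}}
\def\eps{\varepsilon}

\begin{document}

\title{On coisotropic submanifolds of projective space\footnote{2020 {\em Mathematics Subject Classification.\/} 14M07; 14M10, 32S65, 53D10.}}
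\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset\P^{2n-1}$ be a smooth variety of codimension $c$ whose affine cone is coisotropic for a symplectic form on $\C^{2n}$. We prove that $X$ is a linear subspace if $2\leq c\leq n/2$. For coisotropic varieties, this settles Hartshorne's conjecture on complete intersections in codimensions two and three, and in every codimension up to $n/2$.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space of dimension $2n$ with a symplectic form $\sigma$. A subvariety $X\subset\P(V)=\P^{2n-1}$ is {\em coisotropic\/}, or {\em involutive\/}, if the tangent space at each smooth point of its affine cone contains its own $\sigma$-orthogonal. Equivalently, the homogeneous ideal of $X$ is closed under the Poisson bracket. The codimension of such a variety is at most $n$, and $X$ is called {\em Legendrian\/} when equality holds. Gabber~\cite{gabber81} proved that characteristic varieties of modules over the Weyl algebra are coisotropic, and Bernstein and Lunts~\cite{bl88} used the geometry of these varieties to construct simple modules which are not holonomic.

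Smooth examples are plentiful at both ends of the range of codimensions. Every hypersurface is coisotropic. Every smooth curve has a Legendrian embedding in $\P^3$ by a theorem of Bryant~\cite{bryant82}, and many Legendrian manifolds of higher dimension were found by Landsberg and Manivel~\cite{lm07} and Buczy\'nski~\cite{buczynski08}. Much less is known in between. Coutinho~\cite{coutinho00} showed that a coisotropic variety lying in a hyperplane is a cone, and hence linear if it is smooth (see Guedes~\cite{guedes26} for recent work on these cones).

In this article we ask whether there are non-linear coisotropic submanifolds of small codimension $c\geq 2$. The question is closely tied to the following well-known problem~\cite{hartshorne74}.
\begin{cnj}[Hartshorne]
\label{conjecture}
A smooth subvariety $X\subset\P^N$ with $\dim X>\frac{2}{3}N$ is a complete intersection.
\end{cnj}
To our knowledge this is open even in codimension two. It is known when the degree is small compared to $N$ (Barth and Van de Ven~\cite{bv74}, Ran~\cite{ran83}), when $X$ is cut out by few equations (Faltings~\cite{faltings81}) or by quadrics (Ionescu and Russo~\cite{ir13}), and for Fano manifolds of codimension two (Ballico and Chiantini~\cite{bc83}). We make no assumption on the degree, the number of equations, or the canonical bundle. For a coisotropic submanifold $X\subset\P^{2n-1}$ of codimension $c\geq 2$ we show (Theorem~\ref{main}) that
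\begin{enumerate}
\item if $c\leq n/2$ then $X$ is linear,
\item if $c<n$ and $X$ is a complete intersection then $X$ is linear.
\end{enumerate}
For $c=2$ and $c=3$ the first statement covers exactly the range of Conjecture~\ref{conjecture}. For $c\geq 4$ it requires the dimension to exceed three quarters of the ambient dimension, and we do not reach the conjectured two thirds. The Segre threefold in $\P^5$ shows that the statement would be false with $(n+1)/2$ in place of $n/2$.

The proof is based on the characteristic foliation, that is, the kernel of the restriction of $\sigma$ to the cone over $X$. The Euler vector field is tangent to this foliation along a closed subscheme $\Sigma\subset X$, where it induces an endomorphism of the normal bundle of the foliation. We find a part of $\Sigma$ on which the eigenvalues are rational, and we show that they determine the Chern character of this normal bundle in degrees up to $c$. Even powers of real numbers are non-negative, so we obtain an inequality between the Chern classes of $X$. The polar degrees of a manifold of small codimension satisfy the opposite inequality.

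Several ingredients are borrowed. The relation between the Chern classes of a coisotropic manifold extends one used by Landsberg and Manivel~\cite{lm07} in the Legendrian case. Partial connections and the vanishing theorem for them are due to Bott (see~\cite{bb72}). Comparing transverse eigenvalues with Chern classes is familiar from the study of Kupka components of codimension one foliations (Calvo-Andrade and Soares~\cite{cs94}). Our transgression is of Chern--Simons type, and its use is similar in spirit to the index formulas of Deroin and Guillot~\cite{dg23}. The main difficulty is that $\Sigma$ may be singular and of excess dimension, so that we cannot assume it contains a compact leaf. In Section~4 we construct a cohomology class which takes the place of such a leaf.

\section{Preliminaries}

\subsection{Coisotropic submanifolds}

Throughout, $X\subset\P^{2n-1}$ is a smooth connected coisotropic subvariety of codimension $c$, and $h\in\H^2(X,\Q)$ is the hyperplane class. We put
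$$m:=n-c\qquad\mbox{and}\qquad d:=\dim X=2m+c-1.$$
Let $C\subset V\backslash\{0\}$ be the cone over $X$. Its tangent spaces are constant along rays, and they form a subbundle $\hat{T}$ of the trivial bundle $V_X:=V\otimes\O_X$. Define
$$U:=\hat{T}^{\perp}\subset\hat{T}\qquad\mbox{and}\qquad W:=\hat{T}/U.$$
These bundles have ranks $c$ and $2m$. The form $\sigma$ gives isomorphisms $W\cong W^{\vee}$ and $U^{\vee}\cong V_X/\hat{T}\cong N_X(-1)$, where $N_X$ is the normal bundle of $X$. Thus there is an exact sequence
\begin{equation}
\label{basic}
0\rightarrow W\rightarrow V_X/U\rightarrow U^{\vee}\rightarrow 0.
\end{equation}

\begin{exm}
Write $V$ as an orthogonal sum of symplectic subspaces $V_1,\ldots,V_c$, and let $f_i$ be a non-constant reduced form on $V_i$. The $f_i$ Poisson commute, so they cut out a coisotropic variety of codimension $c$. Singular examples therefore exist in every codimension, and their degrees are unbounded.
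\end{exm}

\subsection{The characteristic foliation}

Twisting by $\O(1)$ gives bundles
$$\A:=\hat{T}(1),\qquad\K:=U(1),\qquad\mbox{and}\qquad\N:=\A/\K=W(1).$$
Local sections of $\A$ are the $\C^*$-invariant vector fields on $C$, and local sections of $\Lambda^i\A^{\vee}$ are the $\C^*$-invariant $i$-forms. The Euler field $\eps$ is a global section of $\A$ which commutes with all local sections, and we have the Euler sequence
$$0\rightarrow\O_X\stackrel{\eps}{\longrightarrow}\A\stackrel{\rho}{\longrightarrow}TX\rightarrow 0.$$
The subbundle $\K$ corresponds to the kernel of the closed two-form $\sigma|_C$, so it is closed under the Lie bracket. It defines the {\em characteristic foliation\/} on $C$, whose normal bundle corresponds to $\N$.

\begin{dfn}
Suppose that a vector bundle $\K$ on a scheme acts on the structure sheaf by derivations, through an $\O$-linear map $\rho$. A $\K$-connection on a coherent sheaf $\G$ assigns to each local section $u$ of $\K$ a $\C$-linear operator $D_u$ on $\G$, depending $\O$-linearly on $u$, such that $D_u(fs)=\rho(u)(f)s+fD_us$.
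\end{dfn}

Sections of $\O_X(1)$ are functions on $C$ which are homogeneous of degree one, so $D_uf:=u(f)$ is a $\K$-connection on $\O_X(1)$. The formula $D_uv:=[u,v]$ modulo $\K$ defines Bott's $\K$-connection on $\N$. Together they induce a $\K$-connection on $W=\N(-1)$.

\begin{lem}
\label{kodaira}
If $2\leq c<n$ then $\H^{c-1}(X,\Lambda^c\K^{\vee})=0$.
\end{lem}

\begin{prf}
The bundle $W$ is symplectic, so $\det\N\cong\O_X(2m)$. The Euler sequence gives $\det\A^{\vee}\cong K_X$, and hence $\Lambda^c\K^{\vee}\cong K_X(2m)$. Since $m$ and $c-1$ are positive, Kodaira's vanishing theorem applies.
\end{prf}

We will need Bott's theorem in the following form.

\begin{lem}
\label{bott}
Let $Z$ be a projective manifold, $F\subset TZ$ a subbundle, and $Q:=TZ/F$. If a coherent sheaf $\G$ on $Z$ has an $F$-connection, then $\ch_k(\G)$ lies in the image of $\H^k(Z,\Lambda^kQ^{\vee})\rightarrow\H^k(Z,\Omega^k_Z)$ for all $k$.
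\end{lem}

\begin{prf}
The image of the Atiyah class of $\G$ in $\mathrm{Ext}^1(\G,\G\otimes F^{\vee})$ is the obstruction to the existence of an $F$-connection. It vanishes, so the Atiyah class lifts to $\mathrm{Ext}^1(\G,\G\otimes Q^{\vee})$. Up to a constant, $\ch_k(\G)$ is the trace of the $k$th power of the Atiyah class (see Section~10.1 of~\cite{hl10}).
\end{prf}

\subsection{Chern classes}

In this subsection we assume that $1\leq c<n$.

\begin{dfn}
We say that $X$ has scalar Chern classes if $c_j(N_X)\in\Q h^j$ for all $j$.
\end{dfn}

\begin{lem}
\label{scalar}
If $c\leq n/2$, or if $X$ is a complete intersection, then $X$ has scalar Chern classes.
\end{lem}

\begin{prf}
This is clear for complete intersections. Barth~\cite{barth70} proved that the restriction $\H^i(\P^{2n-1},\Q)\rightarrow\H^i(X,\Q)$ is an isomorphism for $i\leq d-c$. If $c\leq n/2$ then $d-c\geq 2c-1$, which takes care of $c_j(N_X)$ for $j<c$. The self-intersection formula gives $c_c(N_X)=(\deg X)h^c$.
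\end{prf}

Suppose that $X$ has scalar Chern classes. Then there are unique polynomials
$$E(t)=\sum_{j=0}^ce_jt^j,\qquad P(t)=\sum_{j=0}^dp_jt^j,\qquad\mbox{and}\qquad S(t)$$
with rational coefficients and $\deg S\leq 2m$, such that the total Chern classes of $U^{\vee}$, $V_X/U$, and $W$ are $E(h)$, $P(h)$, and $S(h)$ respectively. The polynomial $S$ is even because $W$ is self-dual. The triviality of $V_X$ and the sequence~(\ref{basic}) give
\begin{equation}
\label{relations}
P(t)E(-t)\equiv 1\qquad\mbox{and}\qquad P(t)\equiv S(t)E(t)\qquad\mbox{modulo }t^{d+1}.
\end{equation}
The numbers $p_j\deg X$ are the classical polar degrees of $X$.

\begin{lem}
\label{polar}
Suppose that $X$ has scalar Chern classes and is not linear. Then $p_j\geq 0$ for all $j$, $p_j^2\geq p_{j-1}p_{j+1}$ for $0<j<d$, and $p_j>0$ for $0\leq j\leq 2m$.
\end{lem}

\begin{prf}
Let $\P(U)\subset X\times\P(V)$ be the bundle of lines in $U$, and let $\xi$ be the pull-back of the hyperplane class from the second factor. Then
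$$p_j\deg X=\int_{\P(U)}\xi^{c-1+j}h^{d-j}.$$
The classes $\xi$ and $h$ are nef, so $p_j\geq 0$. The Khovanskii--Teissier inequalities (Section~1.6 of~\cite{lazarsfeld04}) say that the mixed intersection numbers of two ample classes form a log-concave sequence. Passing to the limit and using $p_0=1$, we get $p_j^2\geq p_{j-1}p_{j+1}$, and also $p_j^l\geq p_l^j$ for $0<j\leq l\leq d$.

When $V$ is identified with $V^{\vee}$ by $\sigma$, the image of $\P(U)$ in $\P(V)$ is the dual variety $X^*$. The fibres of $\P(U)\rightarrow X^*$ embed in $X$, so $h$ is ample on them. Therefore $p_l>0$ for $l=\dim X^*-c+1$. Zak's theorem on tangencies (Chapter~I of~\cite{zak93}) implies that $\dim X^*\geq\dim X$ for every smooth non-linear variety. Hence $l\geq d-c+1=2m$, and the last claim follows.
\end{prf}

\begin{lem}
\label{topchern}
Suppose that $X$ has scalar Chern classes and is not linear. Then
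$$\int_Xc_{2m}(\N)h^{c-1}\neq 0.$$
\end{lem}

\begin{prf}
We have $c_{2m}(\N)=\sum_jc_j(W)h^{2m-j}=S(1)h^{2m}$. Suppose that $S(1)=0$, so that $S(-1)=0$ too. The product $SE$ has degree at most $2m+c=d+1$, so by~(\ref{relations})
$$S(t)E(t)=P(t)+\kappa t^{d+1}$$
for some $\kappa\in\Q$. Setting $t=\pm 1$ and eliminating $\kappa$ gives
$$0=P(1)+(-1)^dP(-1)=2(p_d+p_{d-2}+\ldots).$$
The last sum includes $p_0$ or $p_1$, so it is positive by Lemma~\ref{polar}. This is a contradiction.
\end{prf}

\section{Statement of the theorem}

We can now state our result. It is proved in Section~4, apart from an elementary inequality for determinants which is postponed to the Appendix.

\begin{thm}
\label{main}
Let $X\subset\P^{2n-1}$ be a smooth connected coisotropic subvariety of codimension $c\geq 2$. Suppose that either
\begin{enumerate}
\item $c\leq n/2$, or
\item $c<n$ and $X$ is a complete intersection.
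\end{enumerate}
Then $X$ is a linear subspace.
\end{thm}

\begin{cor}
Conjecture~\ref{conjecture} holds for coisotropic subvarieties of $\P^{2n-1}$ whose codimension is at most three, or at most $n/2$.
\end{cor}

\begin{prf}
Hypersurfaces and linear subspaces are complete intersections. The hypothesis of the conjecture reads $3c<2n-1$. This means $n\geq 4$ when $c=2$ and $n\geq 6$ when $c=3$, so $c\leq n/2$ in both cases.
\end{prf}

\begin{rmk}
The first case of Conjecture~\ref{conjecture} for coisotropic varieties which we leave open is that of ninefolds in $\P^{13}$. By the second part of the theorem, the conjecture predicts that these are linear too.
\end{rmk}

There is also a consequence for the $n$th Weyl algebra. Characteristic varieties are taken with respect to the Bernstein filtration and with their reduced structure, so they are cones in $\C^{2n}$.

\begin{cor}
Let $M$ be a finitely generated module over the $n$th complex Weyl algebra, whose Gelfand--Kirillov dimension $g$ satisfies $3n/2\leq g\leq 2n-2$. Then the characteristic variety of $M$ is either a linear subspace or singular at some point other than the origin.
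\end{cor}

\begin{prf}
By Gabber's theorem~\cite{gabber81} each irreducible component is coisotropic, and so has dimension at least $n$. Some component has dimension $g$, and it meets every other component away from the origin because $g+n>2n$. If the variety is smooth away from the origin it is therefore irreducible, and Theorem~\ref{main} applies with $c=2n-g$.
\end{prf}

\section{The proof of Theorem~\ref{main}}

\subsection{Outline}

In this section we assume that $2\leq c<n$, that $X$ has scalar Chern classes, and that $X$ is not linear. Our aim is the inequality $p_c\leq e_c$, which will turn out to be incompatible with each hypothesis of the theorem.

Let $\overline{\eps}\in\H^0(X,\N)$ be the image of the Euler field, and let $\Sigma\subset X$ be its zero scheme. On $\Sigma$ the Euler field is a nowhere vanishing section of $\K$, so
$$\F:=\K|_{\Sigma}/\O_{\Sigma}\,\eps$$
is a vector bundle of rank $c-1$. By the Euler sequence, $\rho$ induces a map $\F\rightarrow TX|_{\Sigma}$ which is injective on every fibre. We will see that it defines a foliation on $\Sigma$.

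Since $\rho(\eps)=0$, the operator $D_{\eps}$ is an $\O_{\Sigma}$-linear endomorphism of the restriction to $\Sigma$ of any bundle with a $\K$-connection. On $\O_{\Sigma}(1)$ it is the identity, by Euler's formula. We write
$$A\in\H^0(\Sigma,\mathrm{End}\,W|_{\Sigma})$$
for its action on $W$.

If $\Sigma$ is smooth of the expected dimension $c-1$, its components are compact leaves, and one can compute by integrating over one of them. In general we use the Koszul complex of $\overline{\eps}$ to produce a projective manifold $Z\rightarrow\Sigma$ and a rational cohomology class on $Z$ which behaves like the class of a compact leaf. It follows that the eigenvalues of $A$ on $Z$ are rational. A transgression argument, based on Lemma~\ref{kodaira}, then gives $\ch_k(W)=\tr(A^k)h^k/k!$ for $k\leq c$, and the inequality follows.

\subsection{The Koszul complex of the Euler field}

Let ${\cal H}_i$ be the homology sheaves of the Koszul complex $(\Lambda^{\bullet}\N^{\vee},\iota_{\overline{\eps}})$. They are coherent $\O_{\Sigma}$-modules, and ${\cal H}_0=\O_{\Sigma}$.

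\begin{lem}
\label{koszul}
The bundle $\F$ acts on $\O_{\Sigma}$ by derivations through $\rho$, and each ${\cal H}_i$ has an $\F$-connection.
\end{lem}

\begin{prf}
Regard sections of $\Lambda^i\N^{\vee}$ as invariant $i$-forms on $C$ which are killed by contraction with $\K$. The Koszul differential is then $\iota_{\eps}$. For a local section $u$ of $\K$, the Lie derivative ${\cal L}_u$ preserves $\Lambda^i\N^{\vee}$, and on this sheaf it equals $\iota_ud$. It therefore defines a $\K$-connection. It commutes with $\iota_{\eps}$ because $[u,\eps]=0$, so we obtain a $\K$-connection on ${\cal H}_i$. For $i=0$ this says that $\rho(u)$ preserves the ideal of $\Sigma$. As ${\cal H}_i$ is an $\O_{\Sigma}$-module, the action of $u$ on it depends only on $u|_{\Sigma}$. It remains to check that $\eps|_{\Sigma}$ acts by zero.

Locally choose a splitting $\A=\K\oplus\N^{\prime}$, so that $\N^{\prime}\cong\N$, and write $\eps=u+w$ accordingly. Then $w$ corresponds to $\overline{\eps}$, and $u|_{\Sigma}=\eps|_{\Sigma}$. Let $\alpha$ be a Koszul cycle, so that $\iota_w\alpha=0$. Since $\alpha$ is invariant we have ${\cal L}_{\eps}\alpha=0$, and Cartan's formula gives
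$${\cal L}_u\alpha=-{\cal L}_w\alpha=-\iota_wd\alpha.$$
Restricting both sides to $\N^{\prime}$ shows that ${\cal L}_u\alpha$ is the Koszul boundary of $-(d\alpha)|_{\N^{\prime}}$.
\end{prf}

For a coherent sheaf $\G$ on $X$ define
$$\Phi(\G):=\int_X\ch(\G)\td(\N)h^{c-1}.$$
This number is additive in short exact sequences.

\begin{cor}
\label{nonzero}
There is a coherent $\O_{\Sigma}$-module $\G$ with an $\F$-connection such that $\Phi(\G)\neq 0$. In particular, $\Sigma$ is not empty.
\end{cor}

\begin{prf}
The identity $\sum_i(-1)^i\ch(\Lambda^i\N^{\vee})\td(\N)=c_{2m}(\N)$ of Borel and Serre (Example~3.2.5 of~\cite{fulton98}) gives
$$\sum_i(-1)^i\Phi({\cal H}_i)=\int_Xc_{2m}(\N)h^{c-1}.$$
The right-hand side is non-zero by Lemma~\ref{topchern}, so one of the ${\cal H}_i$ will do.
\end{prf}

\subsection{A substitute for a compact leaf}

\begin{lem}
\label{leaf}
There is a connected projective manifold $Z$ and a morphism $\nu:Z\rightarrow\Sigma$ with the following properties.
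\begin{enumerate}
\item The bundle $F:=\nu^*\F$ is a subbundle of $TZ$, in such a way that $d\nu|_F$ is induced by $\rho$.
\item Let $Q:=TZ/F$ have rank $q$. There is a class $\tau\in\H^{2q}(Z,\Q)$, lying in the image of $\H^q(Z,\Lambda^qQ^{\vee})\rightarrow\H^q(Z,\Omega^q_Z)$, such that
$$\int_Z\tau\cdot\nu^*h^{c-1}\neq 0.$$
\end{enumerate}
\end{lem}

\begin{prf}
Among the sheaves $\G$ of Corollary~\ref{nonzero}, choose one whose support has the least possible dimension. By the Leibniz rule, the annihilator of $\G$ is preserved by the derivations coming from $\F$. In characteristic zero, a derivation which preserves an ideal also preserves its minimal primes (Seidenberg~\cite{seidenberg67}). Thus the ideals of the irreducible components of the support are preserved. Multiplying $\G$ by these ideals repeatedly gives a finite filtration by subsheaves with $\F$-connections, and $\Phi$ is non-zero on one of the successive quotients. Replacing $\G$ by this quotient, we may assume that it is an $\O_Y$-module, where $Y\subset\Sigma$ is a reduced and irreducible subvariety to which $\F$ is tangent. By minimality the support of $\G$ is all of $Y$.

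Let $\nu:Z\rightarrow Y$ be the normalization followed by the functorial resolution of singularities. Vector fields on open subsets of $Y$ lift to the normalization (Seidenberg~\cite{seidenberg66}), and from there to the functorial resolution (Greb, Kebekus, and Kov\'acs, Section~4 of~\cite{gkk10}). We obtain a map $F=\nu^*\F\rightarrow TZ$. Its composition with $d\nu:TZ\rightarrow\nu^*TX$ is induced by $\rho$, and so is injective on every fibre. This proves the first statement. Moreover, $F$ is closed under the Lie bracket because $\K$ is, so $Q$ carries Bott's $F$-connection.

The connection on $\G$ pulls back to an $F$-connection on $\nu^*\G$. Each local section of $\F$ thereby gives a $\C$-linear endomorphism of $\nu^*\G$ over the preimage of its domain, and hence of $R^i\nu_*\nu^*\G$. In this way the direct images acquire $\F$-connections, and the natural map $\G\rightarrow\nu_*\nu^*\G$ respects them. The kernel and cokernel of this map, and the direct images with $i>0$, are supported on proper closed subsets of $Y$. By minimality $\Phi$ vanishes on all of them, and therefore
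$$\Phi(\G)=\sum_i(-1)^i\Phi(R^i\nu_*\nu^*\G).$$
Now apply the Grothendieck--Riemann--Roch theorem to $Z\rightarrow X$. We have
$$\td(TX)=\td(\K)\td(\N),\quad\td(TZ)=\td(F)\td(Q),\quad\mbox{and}\quad\td(F)=\nu^*\td(\K).$$
Cancelling $\td(\K)$ by the projection formula, we find that
$$\Phi(\G)=\int_Z\ch(\nu^*\G)\td(Q)\cdot\nu^*h^{c-1}.$$
Since $\dim Z=q+c-1$, only the component $\tau\in\H^{2q}(Z,\Q)$ of $\ch(\nu^*\G)\td(Q)$ contributes. It is a polynomial in the classes $\ch_k(\nu^*\G)$ and $\ch_k(Q)$, so it comes from $\H^q(Z,\Lambda^qQ^{\vee})$ by Lemma~\ref{bott}.
\end{prf}

Fix such a $Z$. From now on we omit $\nu^*$ from the notation. If $\phi$ is a form of type $(i,j)$ on $Z$, we write $\phi_F$ for the $\Lambda^iF^{\vee}$-valued $(0,j)$-form obtained by restricting its holomorphic arguments to $F$.

\begin{cor}
\label{pairing}
Let $\phi$ be a $\db$-closed form of type $(c-1,c-1)$ on $Z$. If $\phi_F$ is $\db$-exact, then $\int_Z\tau\cdot[\phi]=0$.
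\end{cor}

\begin{prf}
The wedge product $\Lambda^qQ^{\vee}\otimes\Omega_Z^{c-1}\rightarrow K_Z$ factors through $\Lambda^qQ^{\vee}\otimes\Lambda^{c-1}F^{\vee}$. So the integral depends only on the class of $\phi_F$ in $\H^{c-1}(Z,\Lambda^{c-1}F^{\vee})$.
\end{prf}

\subsection{Rationality of the eigenvalues}

Choose Hermitian metrics on $W$ and $\O_X(1)$, and let $-R$ and $-\omega$ be the curvatures of their Chern connections. Then $\tr(R^k)$ represents $(2\pi i)^kk!\,\ch_k(W)$ and $\omega$ represents $2\pi i\,h$.

The smooth $(0,j)$-forms on $X$ with values in the bundles $\Lambda^i\K^{\vee}$ form an algebra, graded-commutative for the total degree. The transpose of $\rho|_{\K}$ gives a homomorphism $\rho^*$ from the algebra of smooth forms on $X$ to this algebra, and it commutes with $\db$. Let $\nabla$ be the Chern connection on $W$. The formula
$$B(u):=D_u-\nabla_{\rho(u)}$$
defines a smooth section $B$ of $\K^{\vee}\otimes\mathrm{End}\,W$. The same construction for $\O_X(1)$ gives a smooth section $b$ of $\K^{\vee}$. In a holomorphic frame the matrix of $D$ is holomorphic, while $\db$ of the matrix of $\nabla$ is the curvature. Hence
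\begin{equation}
\label{moment}
\db B=\rho^*R\qquad\mbox{and}\qquad\db b=\rho^*\omega.
\end{equation}

After pulling back to $Z$ we can contract with the holomorphic section $\eps$ of $\K$. The kernel of $\iota_{\eps}$ on $\Lambda^i\K^{\vee}$ is $\Lambda^iF^{\vee}$, and for a form $\phi$ on $X$ the pull-back of $\rho^*\phi$ is $\phi_F$. Thus on $Z$ we have
\begin{equation}
\label{contract}
\iota_{\eps}B=A,\qquad\iota_{\eps}b=1,\qquad\mbox{and}\qquad\iota_{\eps}\rho^*\phi=0.
\end{equation}
The characteristic polynomial of $A$ is constant on $Z$, since $Z$ is compact and connected.

\begin{lem}
\label{curvature}
In $\H^1(Z,F^{\vee}\otimes\mathrm{End}\,W)$ we have $[R_F]=A[\omega_F]$.
\end{lem}

\begin{prf}
By~(\ref{contract}), $B-bA$ is killed by $\iota_{\eps}$, so it is a smooth section of $F^{\vee}\otimes\mathrm{End}\,W$. As $A$ is holomorphic, (\ref{moment}) gives $\db(B-bA)=R_F-\omega_FA$.
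\end{prf}

\begin{lem}
\label{rational}
The eigenvalues of $A$ on $Z$ are rational numbers.
\end{lem}

\begin{prf}
On $Z$ the bundle $W$ is the direct sum of the generalized eigenbundles $W_a$ of $A$. Fix an eigenvalue $a$, let $r$ be the rank of $W_a$, and let $\Pi$ be the holomorphic projection onto $W_a$. Up to sign, $R$ represents the Atiyah class of $W$, which is compatible with direct sums. So $\tr(\Pi R)$ represents $2\pi i\,c_1(W_a)$ in $\H^1(Z,\Omega^1_Z)$. By Lemma~\ref{curvature}
$$[\tr(\Pi R)_F]=\tr(\Pi A)[\omega_F]=ra[\omega_F].$$
Applying Corollary~\ref{pairing} to $\phi=(\tr(\Pi R)-ra\,\omega)\wedge\omega^{c-2}$ gives
$$\int_Z\tau\cdot c_1(W_a)h^{c-2}=ra\int_Z\tau\cdot h^{c-1}.$$
Both integrals are rational, and the second is non-zero.
\end{prf}

\subsection{The transgression}

Since $X$ has scalar Chern classes, we can write $\ch_k(W)=s_kh^k/k!$ with $s_k\in\Q$. For $k<c$ the next lemma already follows from Lemma~\ref{curvature}. For $k=c$ the degree exceeds the rank of $F$, and we need a secondary class. The argument below treats all $k\leq c$ at once.

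\begin{lem}
\label{transgression}
For $1\leq k\leq c$ we have $s_k=\tr(A^k)$, the trace being taken on $Z$.
\end{lem}

\begin{prf}
By the definition of $s_k$ and Hodge theory, there is a form $\eta$ of type $(k,k-1)$ on $X$ with $\db\eta=\tr(R^k)-s_k\omega^k$. Consider
$$\gamma:=\left(\tr(B\wedge\rho^*R^{k-1})-s_k\,b\wedge\rho^*\omega^{k-1}-\rho^*\eta\right)\wedge\rho^*\omega^{c-k}.$$
This is a $(0,c-1)$-form on $X$ with values in $\Lambda^c\K^{\vee}$. By~(\ref{moment})
$$\db\gamma=\rho^*\left((\tr(R^k)-s_k\omega^k-\db\eta)\wedge\omega^{c-k}\right)=0,$$
so Lemma~\ref{kodaira} allows us to write $\gamma=\db\delta$. Pull this equation back to $Z$ and contract with $\eps$. By~(\ref{contract}) we have $\iota_{\eps}\gamma=\phi_F$, where
$$\phi:=\left(\tr(AR^{k-1})-s_k\omega^{k-1}\right)\wedge\omega^{c-k}.$$
On the other hand $\iota_{\eps}\gamma=-\db(\iota_{\eps}\delta)$, and $\iota_{\eps}\delta$ takes values in $\Lambda^{c-1}F^{\vee}$. Therefore $[\phi_F]$ vanishes in $\H^{c-1}(Z,\Lambda^{c-1}F^{\vee})$. Replacing each factor $[R_F]$ by $A[\omega_F]$, as Lemma~\ref{curvature} permits, we obtain
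$$\left(\tr(A^k)-s_k\right)[\omega_F^{c-1}]=0.$$
Finally, $[\omega_F^{c-1}]\neq 0$ by Corollary~\ref{pairing} and Lemma~\ref{leaf}.
\end{prf}

\begin{cor}
\label{inequality}
We have $p_c\leq e_c$.
\end{cor}

\begin{prf}
For odd $k\leq c$ we have $s_k=0$, as $W$ is self-dual. For even $k\leq c$ we have $s_k\geq 0$, by Lemmas~\ref{rational} and~\ref{transgression}. Newton's identities give
$$\frac{1}{S(t)}\equiv\exp\left(\sum_{k=1}^c(-1)^k\frac{s_k}{k}t^k\right)\qquad\mbox{modulo }t^{c+1},$$
so $1/S(t)$ has constant term $1$ and non-negative coefficients in degrees up to $c$. The coefficients of $P(t)$ are non-negative by Lemma~\ref{polar}. By~(\ref{relations}), $e_c$ is the coefficient of $t^c$ in $P(t)/S(t)$, and this is at least $p_c$.
\end{prf}

Theorem~\ref{main} now follows.

\begin{prf}
Suppose that $X$ is not linear. Under either hypothesis we have $2\leq c<n$, and $X$ has scalar Chern classes by Lemma~\ref{scalar}. So $p_c\leq e_c$ by Corollary~\ref{inequality}.

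If $c\leq n/2$ then $2c-1\leq 2m\leq d$. By Lemma~\ref{polar} the sequence $p_0,\ldots,p_{2c-1}$ is positive and log-concave, and by~(\ref{relations}) we have $P(t)E(-t)\equiv 1$ modulo $t^{2c}$. Lemma~\ref{toeplitz} of the Appendix then gives $e_c<p_c$, a contradiction.

If $X$ is a complete intersection of hypersurfaces of degrees $x_1+1,\ldots,x_c+1$, then $E(t)=\prod_i(1+x_it)$. Thus $e_c=x_1\cdots x_c$, while $p_c$ is the sum of all monomials of degree $c$ in the $x_i$. The $x_i$ are non-negative and not all zero, and $c\geq 2$, so $p_c\geq e_c+\sum_ix_i^c>e_c$. This is again a contradiction.
\end{prf}

\section{The Segre varieties}

Non-linear coisotropic submanifolds which are neither hypersurfaces nor Legendrian do exist. We describe a family of them, and indicate where the proof of Theorem~\ref{main} stops applying.

Let $n\geq 3$ and $V=\C^2\otimes\C^n$. Let $\sigma$ be the product of the determinant on $\C^2$ and a non-degenerate symmetric form on $\C^n$, and let
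$$X=\P^1\times\P^{n-1}\subset\P^{2n-1}$$
be the Segre variety. At the point $[v\otimes w]$ we have
$$\hat{T}=v\otimes\C^n+\C^2\otimes w\qquad\mbox{and}\qquad\hat{T}^{\perp}=v\otimes w^{\perp}.$$
Thus $X$ is coisotropic, with $c=n-1$ and $m=1$. For $n=3$ this is a threefold of codimension $(n+1)/2=2$ in $\P^5$. Together with Theorem~\ref{main} and the Legendrian curves in $\P^3$, it shows that $\P^{2n-1}$ contains a non-linear coisotropic submanifold of codimension two precisely when $n=2$ or $n=3$.

The vector $v\otimes w$ lies in $\hat{T}^{\perp}$ exactly when $w$ is isotropic. So $\Sigma$ is the product of $\P^1$ with a smooth quadric in $\P^{n-1}$, and the leaves of $\F$ are the copies of this quadric. In particular $\dim\Sigma=c$, so excess dimension does occur.

The bundle $W$ is an extension of $\O(1,-1)$ by $\O(-1,1)$. If $h_1$ and $h_2$ are the hyperplane classes of the two factors, then
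$$\ch_2(W)=h_2^2-2h_1h_2\qquad\mbox{and}\qquad h^2=h_2^2+2h_1h_2.$$
These are not proportional, so $X$ does not have scalar Chern classes. We do not know whether there are other non-linear coisotropic submanifolds with $n/2<c<n$.

\section{Appendix}

Here we prove the inequality used at the end of Section~4. An {\em interval matrix\/} is a matrix of zeros and ones in which the ones in each row are consecutive. The first lemma is classical (see Fulkerson and Gross~\cite{fg65}).

\begin{lem}
\label{interval}
The determinant of a square interval matrix is $0$, $1$, or $-1$.
\end{lem}

\begin{prf}
Working from right to left, subtract from each column the preceding one. Each row of the new matrix has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. For such matrices we use induction on the size. If some row has at most one non-zero entry, expand along it. Otherwise every row sums to zero, and the determinant vanishes.
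\end{prf}

\begin{lem}
\label{toeplitz}
Let $c\geq 2$, and let $p_0=1,p_1,\ldots,p_{2c-1}$ be a log-concave sequence of positive real numbers. Suppose that
$$\left(\sum_{l=0}^{2c-1}p_lt^l\right)\left(\sum_{j=0}^c(-1)^je_jt^j\right)\equiv 1\qquad\mbox{modulo }t^{2c}.$$
Then $|e_c|<p_c$.
\end{lem}

\begin{prf}
Put $p_l:=0$ for $l<0$, and for $0\leq k\leq c$ let
$$\Delta_k:=\det(p_{k+j-i})_{1\leq i,j\leq c}.$$
Then $\Delta_0=1$. The hypothesis says that $p_l=\sum_{j=1}^c(-1)^{j-1}e_jp_{l-j}$ for $1\leq l\leq 2c-1$. For $1\leq k\leq c$, substitute this into the last column of $\Delta_k$. The terms with $j<c$ are multiples of the other columns, so only the term with $j=c$ survives. Moving this column to the front gives $\Delta_k=e_c\Delta_{k-1}$. Hence $\Delta_c=e_c^c$, a case of the Jacobi--Trudi identity.

Let $\lambda:=p_c/p_{c-1}$ and $y_l:=\lambda^{c-l}p_l/p_c$. By log-concavity the sequence $y_l$ is non-decreasing for $l\leq c$ and non-increasing for $l\geq c$, and $y_c=1$. Rescaling rows and columns gives
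$$\det(y_{c+j-i})_{1\leq i,j\leq c}=(e_c/p_c)^c.$$
For $z=(z_1,\ldots,z_c)\in[0,1]^c$, let $M(z)$ be the matrix whose $(i,j)$ entry is $1$ if $y_{c+j-i}\geq z_i$ and $0$ otherwise. This is an interval matrix, because the sequence $y_l$ is unimodal. Its $i$th row depends only on $z_i$, and integrates over $[0,1]$ to the $i$th row of $(y_{c+j-i})$. Since the determinant is linear in each row,
$$(e_c/p_c)^c=\int_{[0,1]^c}\det M(z)\,dz.$$
The integrand has absolute value at most $1$ by Lemma~\ref{interval}. When every $z_i$ is less than $\min_ly_l$, all entries of $M(z)$ equal $1$, and the integrand vanishes because $c\geq 2$. This happens on a set of positive measure, so $|e_c/p_c|<1$.
\end{prf}

\end{document}
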